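\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
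\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Zb}{Z^{\otimes\bullet}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title{Growth of Minimal Free Resolutions over Polynomial FI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A chain of symmetric ideals, or more generally a finitely generated
  graded module over a noetherian polynomial $\FI$-algebra, has a
  minimal free resolution in every width $w$. We determine the
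  asymptotic size of these resolutions in characteristic zero. Unless
  the module is eventually zero, its total Betti number equals $b^w$
  up to polynomial factors, where $b$ is either $1$ or an even
  integer. We also determine which irreducible representations of the
  symmetric groups occur in the resolutions: up to a bounded number of
  boxes, their partitions are exactly those in a single hook. The
  multiplicities are bounded by a polynomial in $w$. These results are
  analogs for syzygies of the hook theorem and of the integrality of
  the exponent for algebras with a polynomial identity. The proofs use
  Schur functors of complexes and quotients of the module category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The theory of $\FI$-modules \cite{CEF} treats a sequence of
representations of symmetric groups as one algebraic object. A theorem
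of Cohen \cite{C}, found again in \cite{AH,HS}, does the same for a
sequence of ideals that is invariant under permutations of the
variables. Nagel and R\"omer \cite{NR2} combined the two points of view
by considering modules over the $\FI$-algebra $\A$ with
\[
  \A(w)=k[x_{ij}\mid 1\leqslant i\leqslant c,\ 1\leqslant j\leqslant w].
\]
An ideal of $\A$ is a $\Sym$-invariant chain of ideals. Finitely
generated $\A$-modules are noetherian, and so their syzygies stabilize
in each fixed homological degree. Moreover, the codimension along a
chain of graded ideals is eventually linear in the width $w$, and the
degree grows exponentially with an integer base \cite{NR1}.

The resolution as a whole is harder to control, because its length
grows with $w$. Fieldsteel and Nagel \cite{FN} asked for single
complexes, over the ordered version of $\A$, that give a minimal
resolution in every width, and they constructed cellular ones for
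certain monomial ideals. The general problem of describing invariants
along symmetric chains is posed in \cite[Problem 1.1]{LNNR1}; see also
\cite{LNNR2} and the survey \cite{JLR}. Detailed answers for Betti
numbers are known in special cases. For symmetric monomial ideals with
$c=1$, Murai \cite{Mu} found the shape of the Betti tables, and Murai
and Raicu \cite{MR} found the representations occurring in the
resolutions. General symmetric ideals are treated in \cite{SeS}, and
determinantal ideals in \cite{We}. For an arbitrary chain, passing to
initial ideals gives only upper bounds, and it destroys the group
action. To our knowledge, it was not known that the size of the
resolutions has an exponential growth rate.

In this paper we find this size for every finitely generated graded
$\A$-module $\M$ over a field of characteristic zero. Write
$\beta(\M(w))$ for the sum of the ranks of the modules in a minimal free
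resolution of $\M(w)$. If $\M$ is not eventually zero, we prove that
\[
  w^{-C}\,b^{w}\leqslant\beta(\M(w))\leqslant w^{C}\,b^{w}
  \qquad\text{for all } w\gg0,
\]
where $C$ is a constant and $b$ is $1$ or an even integer (see
Theorem~\ref{growth}). The number $b$ is itself the total Betti number
of a quotient of a polynomial ring in only $c$ variables, taken at the
origin and over an extension field. Every even number occurs.

This follows from a description of the resolutions as representations
(see Theorem~\ref{hook}). Suppose $b=2p$. Every partition occurring in
the resolution of some $\M(w)$ has only a bounded number of boxes
outside the first $p$ rows and the first $p$ columns. Conversely, every
partition inside these rows and columns can be enlarged by a bounded
number of boxes to one that occurs. The number of irreducible summands
in width $w$ is bounded by a polynomial in $w$.

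The statements are modeled on the theory of polynomial identities. There
the cocharacters of an associative algebra lie in a hook \cite{AR},
have polynomially bounded length \cite{BR1}, and have dimensions that
grow with an integer base \cite{GZ}. Polynomial bounds on multiplicities
are also known for the cohomology of symmetric semi-algebraic sets
\cite{BaR}. None of these results is used in our proofs. The strategy of
studying equivariant modules through Serre quotients and induced modules
comes from Sam and Snowden \cite{SS} and from Nagpal, Snowden and Yu
\cite{NSY}, who carry it out for modules over
$k[x_1,x_2,\ldots]/(x_i^{s+1})$. Our upper bound is a version of the
geometric method of Kempf, Lascoux and Weyman \cite{We}. The main
difficulty is the lower bound, since the syzygies of the pieces of a
filtration can cancel. We handle it by choosing the quotient category
with the help of Schur functors, and by using a second Schur functor to
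isolate one member of a family of ideals.

Our arguments need both the symmetric groups and characteristic zero.
They do not settle the corresponding question for general $\OI$-modules
or in positive characteristic, and they do not determine individual
graded Betti numbers.

Section~\ref{prelims} introduces the functors that we use. In
Section~\ref{devissage} we find a simple object of an explicit form in
each relevant quotient category, and we deduce the polynomial bound on
multiplicities. In Section~\ref{constructing} we construct syzygies and
prove the main results.

\section{Preliminaries}\label{prelims}

Throughout, $k$ is a field of characteristic zero and
$R=k[x_1,\ldots,x_c]$. Complexes are indexed cohomologically, and
permutations act on their tensor powers with the usual signs.

\begin{defn}
  Let $\FI$ be the category of finite sets and injections, and let $\A$
  be the $\FI$-algebra with $\A(U)=R^{\otimes U}$. For a commutative
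  $k$-algebra $K$, put $R_K=K\otimes_kR$ and $\A_K=K\otimes_k\A$. An
  \emph{$\A_K$-module} is a functor $\M$ on $\FI$ together with
  $\A_K(U)$-module structures on the $\M(U)$ that are compatible with
  injections. These modules form a category $\cC_K$, and we write
  $\cC=\cC_k$. We abbreviate $\M([w])$ to $\M(w)$.
\end{defn}

Modules are not assumed to be graded unless we say so. The free module
$\bF^d$ of rank one is characterized by $\Hom(\bF^d,\M)=\M(d)$. We use
the following result often: \emph{if $K$ is noetherian, then submodules
of finitely generated $\A_K$-modules are finitely generated}
\cite[Theorem 6.15]{NR2}. A complex is called \emph{finite} if it is
bounded and its cohomology modules are finitely generated.

\begin{defn}
  For a finite set $V$, the \emph{shift} of $\M$ is the module
  $\Sigma^V\M$ with $(\Sigma^V\M)(U)=\M(V\sqcup U)$. We write
  $\Sigma^m=\Sigma^{[m]}$ and $\Sigma=\Sigma^1$.
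\end{defn}

The functor $\Sigma^m$ is exact and commutes with colimits. It carries
natural actions of $R^{\otimes m}$ and of the symmetric group $\fS_m$.
The inclusions $U\subseteq[m]\sqcup U$ give natural maps
\[
  \M\to\Sigma^m\M
  \qquad\text{and}\qquad
  \eta_m\colon R^{\otimes m}\otimes_k\M\to\Sigma^m\M .
\]
One has $\Sigma\bF^d\cong R\otimes_k(\bF^d\oplus(\bF^{d-1})^d)$, and
$\eta_1$ is the inclusion of the first summand. In particular, if $\M$
is finitely generated, then $\Sigma^m\M$ is finitely generated over
$R^{\otimes m}\otimes_k\A_K$.

Let $V_\mu$ be the irreducible representation of $\fS_m$ indexed by a
partition $\mu$ of $m$. For a bounded complex $G$ of modules over a
commutative $k$-algebra, put
$\bS_\mu G=\Hom_{\fS_m}(V_\mu,G^{\otimes m})$.

\begin{defn}
  The \emph{hook} $\cH(p,q)$ is the set of partitions $\mu$ with
  $\mu_{p+1}\leqslant q$. A box of a Young diagram lies \emph{outside}
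  $\cH(p,q)$ if it is neither in the first $p$ rows nor in the first $q$
  columns. A bounded complex over a field has \emph{type} $(p,q)$ if its
  cohomology has total dimension $p$ in even degrees and $q$ in odd
  degrees.
\end{defn}

By the hook theorem of Berele and Regev \cite{BR2}, a complex $G$ of
type $(p,q)$ satisfies
\begin{equation}\label{BR}
  H^*(\bS_\mu G)\neq0\quad\Longleftrightarrow\quad\mu\in\cH(p,q).
\end{equation}

\begin{defn}
  Let $K$ be an extension field of $k$, and let $X$ be a bounded complex
  of finitely generated free $R_K$-modules whose cohomology has finite
  length. For a partition $\mu$ of $m$ and a bounded complex $\bN$ in
  $\cC_K$, define a bounded complex in $\cC_K$ by
  \[
    T^X_\mu\bN=\Hom_{\fS_m}\bigl(V_\mu,\
    \Sigma^m\bN\otimes_{R_K^{\otimes m}}X^{\otimes m}\bigr).
  \]
  Let $\cK$ be the Koszul complex on $x_1,\ldots,x_c$. For $X=\cK$ we
  write $T_\mu$. A partition $\lambda$ \emph{occurs} in $\bN$ if
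  $(T_\lambda\bN)(0)$ is not acyclic.
\end{defn}

These functors preserve short exact sequences and quasi-isomorphisms.
The complex $\cK^{\otimes w}$ resolves $k$ over $\A(w)$. So, for an
$\A$-module $\M$ and $|\lambda|=w$, the dimension of
$H^*((T_\lambda\M)(0))$ is the multiplicity of $V_\lambda$ in
$\Tor^{\A(w)}_*(\M(w),k)$.

\begin{lem}\label{basic}
  Let $\bN$ be a finite complex in $\cC_K$, where $K$ is a field.
  \begin{enumerate}
  \item[(i)] The complex $T^X_\mu\bN$ is finite.
  \item[(ii)] One has
    $T_\nu T_\mu\bN\cong\bigoplus_\lambda(T_\lambda\bN)^{c^\lambda_{\mu\nu}}$,
    where the $c^\lambda_{\mu\nu}$ are the Littlewood--Richardson
    coefficients.
  \item[(iii)] Suppose that $K=k$ and that $\bN$ is a complex of graded
    modules. Then $(T_\nu\bN)(m)$ is not acyclic if and only if some
    partition $\lambda\supseteq\nu$ of $|\nu|+m$ occurs in $\bN$.
  \end{enumerate}
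\end{lem}

\begin{proof}
  An ideal of finite colength in $R_K$ acts on $X$ by null-homotopic
  maps. So the cohomology of $\Sigma^m\bN\otimes X^{\otimes m}$, which is
  finitely generated over $R^{\otimes m}\otimes_k\A_K$, is killed by an
  ideal of finite colength in $R_K^{\otimes m}$. This gives (i). Part
  (ii) follows from the rule for restricting $V_\lambda$ to
  $\fS_{|\mu|}\times\fS_{|\nu|}$.

  In (iii), $(T_\nu\bN)(m)$ is a bounded complex of graded
  $R^{\otimes m}$-modules with finitely generated cohomology. By
  Nakayama's lemma it is acyclic if and only if its tensor product with
  $\cK^{\otimes m}$ is. That product is
  $\bigoplus_{|\mu|=m}V_\mu\otimes(T_\mu T_\nu\bN)(0)$, so (ii) applies.
\end{proof}

The following modules are the building blocks for all others.

\begin{example}\label{tensorpower}
  Let $K$ be an extension field of $k$, and let $Z=R_K/J$ for an ideal
  $J$, not necessarily graded. Tensor powers of $Z$ are taken over $K$.
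  They form a cyclic $\A_K$-module $\Zb$, with $\Zb(U)=Z^{\otimes U}$.
  Put $L_Z=Z\otimes_R\cK$. Then
  \[
    T_\nu\Zb=\bS_\nu L_Z\otimes_K\Zb .
  \]
  By the \emph{type} of $Z$ we mean the type $(p,q)$ of $L_Z$. Thus $p+q$
  is the total dimension of $\Tor_*^{R_K}(Z,K)$, and $p-q$ is the rank of
  $Z$ over $R_K$. Hence the type is $(1,0)$ if $J=0$, and $p=q$ otherwise.
\end{example}

\begin{defn}
  Let $Z$ be as above, and let $F$ be an $\fS_d$-equivariant
  $R_K^{\otimes d}$-module, viewed as a functor on sets with $d$
  elements. The \emph{induced module} $\bE=\Ind(Z,F)$ is given by
  \[
    \bE(U)=\bigoplus_{T\subseteq U,\ |T|=d}
    Z^{\otimes(U\setminus T)}\otimes_KF(T).
  \]
  An injection acts by relabeling and by inserting $1\in Z$ in the new
  positions.
\end{defn}

The map $\eta_m$ identifies $Z^{\otimes m}\otimes_K\bE$ with the
submodule of $\Sigma^m\bE$ formed by the summands with
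$T\cap[m]=\emptyset$.

\section{D\'evissage for FI Resolutions}\label{devissage}

We will argue twice by choosing a maximal subcategory of $\cC$ and then
enlarging it by one simple object. This section provides that object.

\begin{defn}
  A full subcategory $\cS\subseteq\cC$ is \emph{stable} if it contains
  $0$ and is closed under subquotients, extensions, direct sums and
  $\Sigma$.
\end{defn}

We recall some facts about locally noetherian categories \cite{G}. A
module lies in $\cS$ if and only if its finitely generated submodules
do. Conversely, for any Serre subcategory of finitely generated modules,
the directed unions of its members form a class that is closed under
subquotients, extensions and direct sums. In particular, a chain of
stable subcategories has a stable upper bound whose finitely generated
members are those of the union of the chain.

The quotient functor $\cC\to\cC/\cS$ is exact and preserves direct sums.
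Each module $\M$ has a \emph{saturation} $\widetilde\M$. It is
isomorphic to $\M$ in $\cC/\cS$, it has no nonzero submodule in $\cS$,
and
\[
  \Hom_{\cC}(\bN,\widetilde\M)=\Hom_{\cC/\cS}(\bN,\M)
  \quad\text{for all }\bN .
\]
Saturation commutes with direct sums, because the $\bF^d$ are
noetherian. Since $\cS$ is stable, the functors $\Sigma^m$ and $T_\mu$
and the maps $\eta_m$ descend to $\cC/\cS$.

Fix a monomial order on $R$.

\begin{prop}\label{simple}
  Let $\cS\neq\cC$ be stable. There are a finitely generated extension
  field $K$ of $k$, a quotient $Z=R_K/J$ and an induced module
  $\bE=\Ind(Z,F)$ with the following properties.
  \begin{enumerate}
  \item[(i)] As an $\A$-module, $\bE$ has no nonzero submodule in $\cS$,
    and it is simple in $\cC/\cS$.
  \item[(ii)] For every $m$, the inclusion
    $Z^{\otimes m}\otimes_K\bE\subseteq\Sigma^m\bE$ has cokernel in $\cS$.
  \item[(iii)] The field $K$ is central in $\End_{\cC/\cS}(\bE)$. It is
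    generated over $k$ by the coefficients of the reduced Gr\"obner basis
    of $J$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $e$ be minimal with $\bF^e\notin\cS$. By noetherianity, $\bF^e$ has
  a quotient $\bG_0\notin\cS$ all of whose proper quotients are in $\cS$.
  Then $\bG_0$ is simple in $\cC/\cS$. Let $\bG$ be its saturation. The
  ring $\Delta=\End_{\cC}(\bG)=\End_{\cC/\cS}(\bG)$ is a division ring.

  The cokernel of $\eta_1$ for $\bG_0$ is a quotient of a direct sum of
  copies of $\bF^{e-1}$, and it is zero if $e=0$. So
  $\eta_1\colon R\otimes_k\bG\to\Sigma\bG$ is an epimorphism in
  $\cC/\cS$. Its source is a direct sum of copies of the simple object
  $\bG$. Hence its kernel is the sum of the images of the maps in
  \[
    \mathcal J=\{\varphi\in\Hom_{\cC/\cS}(\bG,R\otimes_k\bG)
    =R\otimes_k\Delta\mid\eta_1\varphi=0\}.
  \]
  The set $\mathcal J$ is closed under right multiplication by $\Delta$.
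  It is closed under left multiplication by $\Delta$ because $\eta_1$ is
  natural, and under multiplication by $R$ because $\eta_1$ is
  $R$-linear. So it is a two-sided ideal of $R\otimes_k\Delta$. Since
  $\Delta$ is simple, such an ideal is extended from an ideal of
  $R\otimes_kK'$, where $K'$ is the center of $\Delta$. Let
  $K\subseteq K'$ be generated by the coefficients of the reduced
  Gr\"obner basis of this ideal, and let $J\subseteq R_K$ be generated by
  that basis.

  Now $\bG$ is an $\A_K$-module, and $\eta_1$ induces an isomorphism
  $Z\otimes_K\bG\cong\Sigma\bG$ in $\cC/\cS$. We have
  $\Sigma^{m-1}(Z\otimes_K\bG)=Z\otimes_K\Sigma^{m-1}\bG$. So, by
  induction, $\eta_m$ induces isomorphisms
  \begin{equation}\label{generic}
    Z^{\otimes m}\otimes_K\bG\cong\Sigma^m\bG\quad\text{in }\cC/\cS .
  \end{equation}
  The left side is saturated. Therefore the inverse of \eqref{generic}
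  is a morphism of $\A_K$-modules
  \[
    r_m\colon\Sigma^m\bG\to Z^{\otimes m}\otimes_K\bG,
  \]
  and $r_m\eta_m$ is the natural projection.

  It remains to find an induced module inside $\bG$. For an $\A_K$-module
  $\bN$, regard $\eta_1$ as a map $R_K\otimes_K\bN\to\Sigma\bN$. Let
  $\bN[J]$ be the submodule of all $n$ with $\eta_1(g\otimes n)=0$ for
  every $g\in J$. This construction is functorial and commutes with
  direct sums and with shifts. Put $\bG'=\bG[J]$. It is the kernel of a
  map $\bG\to(\Sigma\bG)^s$ given by generators $g_1,\ldots,g_s$ of $J$,
  and this map is zero in $\cC/\cS$. So $\bG'\neq0$. By functoriality,
  $r_m$ maps $\Sigma^m\bG'$ into $Z^{\otimes m}\otimes_K\bG'$.

  Let $d$ be minimal with $\bG'(d)\neq0$, and put $F=\bG'(d)$ and
  $\bE=\Ind(Z,F)$. By the definition of $\bG'$, the identity of $F$
  extends to a morphism $\iota\colon\bE\to\bG'$. We claim that $\iota$ is
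  injective. Fix $T\subseteq U$ with $|T|=d$, and identify
  $U\setminus T$ with $[m]$. Evaluating $r_m$ at $T$ gives a map
  \[
    \rho_T\colon\bG'(U)\to Z^{\otimes(U\setminus T)}\otimes_KF(T).
  \]
  On the summand of $\bE(U)$ indexed by $T$, the composite $\rho_T\iota$
  is the identity. The image of a summand indexed by $T'\neq T$ is
  spanned over $\A(T)$ by elements that come from
  $(\Sigma^m\bG')(T\cap T')$. These elements are killed by $r_m$, since
  $\bG'(T\cap T')=0$. This proves the claim.

  So $\bE$ is a nonzero submodule of $\bG$, and the inclusion is an
  isomorphism in $\cC/\cS$. Properties (i) and (iii) follow, and (ii)
  follows from \eqref{generic}.
\end{proof}

\begin{lem}\label{plus}
  In the situation of Proposition~\ref{simple}, there is a stable
  subcategory $\cS^+\supsetneq\cS$ whose finitely generated members are
  those that have a finite filtration with each factor either in $\cS$
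  or isomorphic to $\bE$ in $\cC/\cS$.
\end{lem}

\begin{proof}
  The finitely generated modules described form a Serre subcategory. Let
  $\cS^+$ consist of their directed unions. It contains $\cS$ and $\bE$.
  By Proposition~\ref{simple}(ii), $\Sigma\bE$ is a direct sum of copies
  of $\bE$ in $\cC/\cS$. Since $\Sigma$ is exact and commutes with
  directed unions, $\cS^+$ is stable.
\end{proof}

For a finite complex $\bN$ in $\cC$, let $\ell_\bN(w)$ be the number of
irreducible summands of the $\fS_w$-representation
$H^*(\bN(w)\otimes_{\A(w)}\cK^{\otimes w})$.

\begin{thm}\label{length}
  For every finite complex $\bN$ in $\cC$, the function $\ell_\bN$ is
  bounded by a polynomial.
\end{thm}

\begin{proof}
  Call a finite complex \emph{tame} if it has this property. If two terms
  of an exact triangle are tame, then so is the third. Thus it suffices
  to consider modules. By Zorn's lemma there is a maximal stable
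  subcategory $\cS$ whose finitely generated members are tame. Suppose
  $\cS\neq\cC$, and choose $K,Z,F$ and $\bE$ as in
  Proposition~\ref{simple}.

  If two finitely generated modules are isomorphic in $\cC/\cS$, then
  they are joined by a zigzag of maps of finitely generated modules with
  kernels and cokernels in $\cS$. So one is tame if and only if the other
  is. We will find a tame module that is isomorphic to $\bE$ in
  $\cC/\cS$. Then all finitely generated members of $\cS^+$ are tame,
  contradicting maximality.

  \smallskip
  \emph{A projective model.} The closure of $\Spec Z$ in
  $\mathbb P^c_K$ defines a rational map from a projective model of $K$
  to a Hilbert scheme. Let $Y$ be the closure of its graph. This is an
  integral projective $k$-scheme with function field $K$. Restricting
  the universal family to $\mathbb A^c$ gives a quotient $\cZ$ of
  $\cO_Y\otimes_kR$ that is flat over $Y$ and has generic fiber $Z$.

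  Choose a nonzero finitely generated $\fS_d$-stable
  $R^{\otimes d}$-submodule of $F$, and let $\cF$ be the $\cO_Y$-module
  that it generates in the constant sheaf $F$. Define a quasi-coherent
  sheaf of $\A$-modules on $Y$ by
  \[
    \cP(U)=\bigoplus_{T\subseteq U,\ |T|=d}
    \cZ^{\otimes(U\setminus T)}\otimes_{\cO_Y}\cF(T).
  \]
  Since $\cZ$ is flat, $\cP$ is a subsheaf of the constant sheaf $\bE$.
  Its sections over a nonempty affine open set form a nonzero submodule
  of $\bE$, and so they agree with $\bE$ in $\cC/\cS$. Let $\bC$ be the
  \v Cech complex of $\cP$ for a finite cover by nonempty affine open
  sets. In $\cC/\cS$ it is the cochain complex of a simplex with
  coefficients in $\bE$. Hence $H^0(\bC)\cong\bE$ in $\cC/\cS$, and
  $H^i(\bC)\in\cS$ for $i>0$.

  The complex $\bC$ is finite, by Serre's argument. Namely, consider
  quasi-coherent sheaves of $\A$-modules whose sections over each affine
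  open set $V$ are finitely generated over $\A_{\cO(V)}$. Each such sheaf
  is a quotient of a finite sum of sheaves $\cO_Y(-j)\otimes_k\bF^e$, and
  by noetherianity the kernel is again such a sheaf. The modules
  $H^i(Y,\cO_Y(-j))\otimes_k\bF^e$ are finitely generated. Descending
  induction on $i$ now shows that $H^i(Y,-)$ of every such sheaf is
  finitely generated. In particular, the $H^i(\bC)$ with $i>0$ are tame.
  It remains to show that $\bC$ is tame.

  \smallskip
  \emph{Counting summands.} Put $m=w-d$,
  $\cG=\cF\otimes_{R^{\otimes d}}\cK^{\otimes d}$ and
  $\cL=\cZ\otimes_R\cK$. Both complexes have coherent cohomology on $Y$.
  The terms of $\cL$ are flat, so there is a quasi-isomorphism
  $\cE\to\cL$ from a bounded complex of vector bundles. The
  representation $H^*(\bC(w)\otimes\cK^{\otimes w})$ is induced from the
  representation
  \[
    B_m=\mathbb H^*(Y,\cG\otimes\cE^{\otimes m})
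  \]
  of $\fS_d\times\fS_m$. By the branching rule, $\ell_\bC(w)$ is at most
  $w^d$ times the length of $B_m$ over $\fS_m$.

  Let $W$ be a graded vector space with the same even and odd ranks as
  $\cE$. If $V_\nu$ occurs in $B_m$, then $\bS_\nu\cE\neq0$, and so
  $\bS_\nu W\neq0$. Therefore the length of $B_m$ is at most
  \[
    \dim(B_m\otimes W^{\otimes m})^{\fS_m}
    =\dim\mathbb H^*\bigl(Y,\cG\otimes\Sym^m(\cE\otimes W)\bigr).
  \]
  Let $\cE_0$ and $\cE_1$ be the sums of the even and of the odd terms of
  $\cE\otimes W$. The sum of the terms of $\Sym^m(\cE\otimes W)$ is
  $\bigoplus_j\Sym^{m-j}\cE_0\otimes\bigwedge^j\cE_1$. So the last
  dimension is at most
  \[
    \sum_{i,j}\dim H^*\Bigl(Y,\ \mathcal H^i(\cG)\otimes
    \textstyle\bigwedge^j\cE_1\otimes\Sym^{m-j}\cE_0\Bigr),
  \]
  where the number of terms is bounded independently of $m$. Each term
  is the cohomology of a fixed coherent sheaf on $\mathbb P(\cE_0)$,
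  twisted by $\cO(m-j)$. Such dimensions are bounded by a polynomial in
  $m$ \cite[Example 1.2.33]{L}.
\end{proof}

\section{Constructing syzygies}\label{constructing}

We now produce nonzero classes in $\Tor$. This is easy for complexes that
are built from a single module $\Zb$, so we treat these first. Then we
show that the general case can be compared with this one by looking at a
bounded number of additional columns of variables.

\begin{defn}
  Let $Z=R_K/J$ be nonzero, where $K$ is a field. An $\A_K$-module is
  \emph{$Z$-filtered} if it has a finite filtration whose factors are
  direct sums of copies of $\Zb$.
\end{defn}

\begin{lem}\label{filtered}
  Kernels, cokernels and extensions of $Z$-filtered modules are
  $Z$-filtered. Moreover, let $\bD$ be a bounded complex whose cohomology
  is nonzero and $Z$-filtered. Then the following hold in the derived
  category of $\cC_K$.
  \begin{enumerate}
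  \item[(i)] For every $a\geqslant0$, the natural map
    $\bD\to\Sigma^a\bD$ has a left inverse.
  \item[(ii)] Let $(p,q)$ be the type of $Z$. There is a morphism
    $\alpha\colon\Zb[-t]\to\bD$, for some $t$, such that
    $(T_\nu\alpha)(0)$ is nonzero on cohomology for every
    $\nu\in\cH(p,q)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  A morphism $V\otimes_K\Zb\to V'\otimes_K\Zb$ is determined in width
  zero, so it comes from a linear map $V\to V'$. Its kernel and cokernel
  are therefore direct sums of copies of $\Zb$. The general case follows
  from the snake lemma by induction on the sum of the lengths of the two
  filtrations. One shows at the same time that the kernel and the
  cokernel have filtrations no longer than those of the source and the
  target, respectively. The claim about extensions is clear.

  For (i), choose a $K$-linear complement $R'$ of $J$ in $R_K$ with
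  $1\in R'$. The natural map $R'\otimes_K\bN\to\Sigma\bN$ is an
  isomorphism for $\bN=\Zb$, and hence for all $Z$-filtered modules. So
  $R'\otimes_K\bD\to\Sigma\bD$ is a quasi-isomorphism. This splits
  $\bD\to\Sigma\bD$. Applying powers of $\Sigma$ and composing gives (i).

  For (ii), let $t$ be minimal with $H^t(\bD)\neq0$. An inclusion
  $\Zb\subseteq H^t(\bD)$ gives a morphism $\alpha$ whose cone $\bD'$ has
  $Z$-filtered cohomology, concentrated in degrees at least $t$. Let
  $\nu\in\cH(p,q)$. By \eqref{BR} there is a least $g$ with
  $H^g(\bS_\nu L_Z)\neq0$. By Example~\ref{tensorpower},
  $(T_\nu\bD')(0)$ has no cohomology in degrees below $t+g$. Hence
  $(T_\nu\alpha)(0)$ embeds $H^g(\bS_\nu L_Z)$ in
  $H^{t+g}((T_\nu\bD)(0))$.
\end{proof}

For the next three results, fix a stable subcategory $\cS\neq\cC$ and
data $K,Z,\bE$ as in Proposition~\ref{simple}, with $Z\neq0$. The module
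$\Zb$ is finitely generated over $\A_K$, but in general not over $\A$.
We need finite generation, so we extend scalars to $K$. This turns $Z$
into a family over the noetherian ring
\[
  O=K\otimes_kK .
\]
The kernel $\fd$ of the multiplication map $O\to K$ is a maximal ideal,
and the fiber of the family at $\fd$ is $Z$. Our next task is to isolate
this fiber.

For an $O$-module $P$, let $\bE\langle P\rangle=\bE\otimes_KP$, where the
tensor product uses the first factor of $O$. We regard it as an
$\A_K$-module through the second factor. Thus $\bE\langle O\rangle$ is
the extension of scalars $K\otimes_k\bE$, and
$\bE\langle O/\fd\rangle=\bE$.

\begin{lem}\label{omega}
  There is an exact $K$-linear functor $\omega$ from $\cC_K$ to
  $K$-vector spaces with the following properties.
  \begin{enumerate}
  \item[(i)] It is a filtered colimit of functors $\Hom(\bF_i,-)$, where
    the $\bF_i$ are finitely generated free $\A_K$-modules. In particular,
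    it commutes with direct sums.
  \item[(ii)] It kills every module whose underlying $\A$-module is in
    $\cS$, and $\omega(\bE)\neq0$.
  \item[(iii)] It kills $\bE\langle P\rangle$ if $P$ is annihilated by an
    element of $O\setminus\fd$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\bQ$ be an injective hull of $\bE$ in $\cC_K$. For finitely
  generated $\bN$, let $\omega(\bN)$ be the $K$-dual of
  $\Hom_{\cC_K}(\bN,\bQ)$. Extend $\omega$ to all modules by filtered
  colimits. The result is exact. It vanishes on $\bN$ if and only if
  $\Hom(\bN,\bQ)=0$.

  Part (i) is the usual proof of Lazard's theorem. By left exactness, the
  pairs $(\bN,u)$ with $\bN$ finitely generated and $u\in\omega(\bN)$ form
  a cofiltered category, and $\omega$ is the colimit of the corresponding
  functors $\Hom(\bN,-)$. Since $\omega$ preserves surjections, every
  pair receives a map from a pair with $\bN$ free. So the latter pairs
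  are cofinal.

  Every nonzero submodule of $\bQ$ meets $\bE$. Thus (ii) follows from
  Proposition~\ref{simple}(i).

  For (iii), suppose that $\varphi\colon\bE\langle P\rangle\to\bQ$ is
  nonzero. It restricts to a nonzero map $\psi$ from
  $\bN=\varphi^{-1}(\bE)$ to $\bE$, and $\psi$ stays nonzero in
  $\cC/\cS$. In that category $\bE\langle P\rangle$ is a direct sum of
  copies of the simple object $\bE$, so $\bN$ is a direct summand of it.
  The first factor of $O$ acts on each copy through the center of
  $\End_{\cC/\cS}(\bE)$. Hence its action commutes with all morphisms
  between such sums. In particular, it preserves $\bN$ and commutes with
  $\psi$. The second factor also does so, because $\varphi$ is
  $\A_K$-linear. So $\psi$ is $O$-linear in $\cC/\cS$, with $O$ acting on
  $\bE$ through $O/\fd$. An element of $O\setminus\fd$ that kills $P$ is
  invertible on $\bE$, and this forces $\psi=0$, a contradiction.
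\end{proof}

Let $Z_O=Z\otimes_KO$, formed using the first factor of $O$. It is a free
$O$-module. We view it as an $R_K$-module through the second factor.

\begin{lem}\label{isolate}
  There are a finite free resolution $X$ of an $R_K$-module of finite
  length and a partition $\mu$ with the following property. Put
  $G=Z_O\otimes_{R_K}X$, a complex of $O$-modules. Then the cohomology of
  $\bS_\mu G$ is finitely generated over $O$, and its localization at
  $\fd$ is nonzero and has finite length.
\end{lem}

\begin{proof}
  Let $\fp$ be a prime of $O$ with residue field $\kappa$. For an ideal
  $I$ of $R_K$, let $I_1$ and $I_2$ be its extensions to $R_\kappa$ along
  the two embeddings $K\to\kappa$.

  Suppose that $J_1\subseteq J_2$. These two ideals have the same initial
  ideal, so they are equal and have the same reduced Gr\"obner basis. By
  Proposition~\ref{simple}(iii) the two embeddings agree, that is,
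  $\fp=\fd$.

  Now let $\fq\supseteq J$ be an ideal of finite colength in $R_K$. The
  condition $J_1\subseteq\fq_2$ says that finitely many elements of the
  free $O$-module $O\otimes_KR_K/\fq$ vanish at $\fp$. So it defines a
  closed subset of $\Spec O$, which shrinks as $\fq$ shrinks. The
  intersection of all such $\fq$ is $J$, and intersections of subspaces
  commute with field extensions. Therefore these closed sets intersect in
  $\{\fd\}$. Since $O$ is noetherian, we can fix one $\fq$ such that
  $J_1\subseteq\fq_2$ holds only for $\fp=\fd$.

  Let $X$ resolve $R_K/\fq$. Then $G$ is a bounded complex of free
  $O$-modules with finitely generated cohomology. So $G$ is perfect, and
  so is each $\bS_\mu G$. Put
  $h^i(\fp)=\dim_\kappa H^i(G\otimes_O\kappa)$. For $\fp\subsetneq\fd$,
  semicontinuity gives $h^i(\fp)\leqslant h^i(\fd)$ for all $i$. The
  inequality is strict for $i=0$, because
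  $H^0(G\otimes_O\kappa)=R_\kappa/(J_1+\fq_2)$. Thus, if the fiber of $G$
  at $\fd$ has type $(e,o)$, then the fiber at $\fp$ has type $(e',o')$
  with $e'<e$ and $o'\leqslant o$.

  Let $\mu$ be the rectangle with $e$ rows of length $o+1$. It lies in
  $\cH(e,o)$ but not in $\cH(e',o')$. By \eqref{BR}, the fiber of
  $\bS_\mu G$ is not acyclic at $\fd$, and it is acyclic at every
  $\fp\subsetneq\fd$. The claim follows.
\end{proof}

The point of the next result is that $m_0$ does not depend on $\nu$.

\begin{prop}\label{uniform}
  Let $(p,q)$ be the type of $Z$. Let $\bN$ be a finite complex in $\cC$
  whose cohomology lies in $\cS^+$ but not in $\cS$. Then there is an
  integer $m_0$ such that $(T_\nu\bN)(m)$ is not acyclic for any
  $\nu\in\cH(p,q)$ and any $m\geqslant m_0$.
\end{prop}

\begin{proof}
  Choose $\omega$, $X$ and $\mu$ as in Lemmas~\ref{omega} and
  \ref{isolate}. For a bounded complex $\M$ in $\cC$, define a bounded
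  complex $\Phi(\M)$ in $\cC_K$ by
  \[
    \Phi(\M)(U)=\omega\bigl(\Sigma^U\,T^X_\mu(K\otimes_k\M)\bigr).
  \]
  Here $R^{\otimes U}$ and the injections of finite sets act through
  $\Sigma^U$. The functor $\Phi$ preserves short exact sequences and
  quasi-isomorphisms, and it kills modules in $\cS$.

  \smallskip
  \emph{Step 1: the cohomology of $\Phi(\bE)$.} By
  Proposition~\ref{simple}(ii),
  \[
    \Phi(\bE)(U)=\omega\bigl(\bE\langle
    Z_O^{\otimes U}\otimes_O\bS_\mu G\rangle\bigr),
  \]
  naturally in $U$, where the tensor power is taken over $O$. The functor
  $P\mapsto\omega(\bE\langle Z_O^{\otimes U}\otimes_OP\rangle)$ is exact.
  Take a filtration of $H^i(\bS_\mu G)$ with factors of the form $O/\fp$.
  By Lemma~\ref{isolate}, no $\fp\subsetneq\fd$ appears, and $\fd$
  appears for some $i$. A factor with $\fp\not\subseteq\fd$ contributes
  zero, by Lemma~\ref{omega}(iii). A factor $O/\fd$ contributes
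  $\omega(\bE)\otimes_K\Zb$. So the cohomology of $\Phi(\bE)$ is nonzero
  and $Z$-filtered. Let $g$ be the largest degree in which it is nonzero.

  \smallskip
  \emph{Step 2: the cohomology of $\bD=\Phi(\bN)$.} Filter $\bN$ by its
  canonical truncations, and filter its cohomology modules as in
  Lemma~\ref{plus}. This exhibits $\bD$, in the derived category, as an
  iterated extension of complexes
  \[
    \Phi(\bE)[-s_1],\ \ldots,\ \Phi(\bE)[-s_r],
    \qquad s_1\leqslant\cdots\leqslant s_r ,
  \]
  with $r\geqslant1$ and with the last one as a quotient. By
  Lemma~\ref{filtered}, the cohomology of $\bD$ is $Z$-filtered. None of
  these complexes has cohomology above degree $g+s_r$. So
  $H^{g+s_r}(\bD)$ surjects onto $H^g(\Phi(\bE))\neq0$. We may therefore
  choose $\alpha\colon\Zb[-t]\to\bD$ as in Lemma~\ref{filtered}(ii).

  \smallskip
  \emph{Step 3: factoring $\alpha$ through a shift.} Put
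  $\bN_1=T^X_\mu(K\otimes_k\bN)$. We have
  $\Hom(\bF^m,\Sigma^U\bN_1)=(\Sigma^m\bN_1)(U)$. So, by
  Lemma~\ref{omega}(i), $\bD$ is a filtered colimit of finite direct sums
  of shifts $\Sigma^m\bN_1$. All of these complexes lie in the same
  bounded range of degrees. The module $\Zb$ has a resolution by finitely
  generated free $\A_K$-modules. Hence morphisms from $\Zb[-t]$ in the
  derived category commute with this colimit, and $\alpha$ factors as
  \[
    \Zb[-t]\longrightarrow\bigoplus_{j=1}^{n}\Sigma^{m_j}\bN_1
    \xrightarrow{\ (\gamma_j)\ }\bD .
  \]
  Let $m\geqslant\max_jm_j$, and put $a=m-m_j$. By naturality and
  Lemma~\ref{filtered}(i), $\gamma_j$ equals the composite
  \[
    \Sigma^{m_j}\bN_1\longrightarrow\Sigma^a\Sigma^{m_j}\bN_1
    \xrightarrow{\ \Sigma^a\gamma_j\ }\Sigma^a\bD\longrightarrow\bD ,
  \]
  where the last map is a left inverse of $\bD\to\Sigma^a\bD$. Thus
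  $\alpha$ factors through $(\Sigma^m\bN_1)^n$.

  For $\nu\in\cH(p,q)$, the map $(T_\nu\alpha)(0)$ is nonzero on
  cohomology. So $(T_\nu\Sigma^m\bN_1)(0)=(T_\nu\bN_1)(m)$ is not
  acyclic. This complex is a direct summand of
  \[
    (T_\nu\bN)(m+|\mu|)\otimes_{R^{\otimes|\mu|}}X^{\otimes|\mu|},
  \]
  and $X^{\otimes|\mu|}$ is a bounded complex of free
  $R^{\otimes|\mu|}$-modules. Hence $(T_\nu\bN)(m+|\mu|)$ is not acyclic.
\end{proof}

We now choose the subcategory $\cS$ to fit a given module.

\begin{prop}\label{saturate}
  Let $\M$ be a finite complex in $\cC$. Let $\cH$ be either a hook other
  than $\cH(0,0)$ or the set of all partitions. Suppose that $T_\mu\M$ is
  not acyclic for any $\mu\in\cH$. Then there are a quotient $Z$ of some
  $R_K$, of type $(p,q)$, and an integer $m_0$ such that
  $\cH\subseteq\cH(p,q)$ and $(T_\nu\M)(m)$ is not acyclic for any
  $\nu\in\cH(p,q)$ and any $m\geqslant m_0$. In particular, $\cH$ is not
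  the set of all partitions.
\end{prop}

\begin{proof}
  Consider the stable subcategories $\cS$ such that $T_\mu\M$ remains
  non-acyclic in $\cC/\cS$ for every $\mu\in\cH$. The zero subcategory is
  one of them. Each $T_\mu\M$ is finite, so by Zorn's lemma there is a
  maximal one, say $\cS$. Clearly $\cS\neq\cC$. Choose $K,Z,\bE$ as in
  Proposition~\ref{simple}, and let $(p,q)$ be the type of $Z$. By
  maximality there is a $\mu_0\in\cH$ such that the cohomology of
  $\bN=T_{\mu_0}\M$ lies in $\cS^+$. It does not lie in $\cS$.

  Let $\lambda\in\cH$ contain $\mu_0$, and choose $\nu$ with
  $c^\lambda_{\mu_0\nu}\neq0$. By Lemma~\ref{basic}(ii), $T_\lambda\M$ is
  a direct summand of $T_\nu\bN$. So $T_\nu\bN$ is not acyclic in
  $\cC/\cS$. In that category the cohomology of $\bN$ has finite length,
  with all factors isomorphic to $\bE$. Hence
  $T_\nu\bE\cong\bS_\nu L_Z\otimes_K\bE$ is not acyclic either, and
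  \eqref{BR} gives $\nu\in\cH(p,q)$. As $\nu\subseteq\lambda$, at most
  $|\mu_0|$ boxes of $\lambda$ lie outside $\cH(p,q)$.

  Every member of $\cH$ is contained in such a $\lambda$, and so it
  satisfies the same bound. Considering rectangles with long rows or long
  columns, we see that $\cH$ is a hook and that $\cH\subseteq\cH(p,q)$.
  In particular, $Z\neq0$. Now Proposition~\ref{uniform} applies to
  $\bN$. Since $(T_\nu\bN)(m)$ is a direct summand of
  $(T_\nu\M)(m+|\mu_0|)\otimes\cK^{\otimes|\mu_0|}$, the claim follows.
\end{proof}

Together, these results describe the representations in the minimal free
resolutions.

\begin{thm}\label{hook}
  Let $\M$ be a finitely generated graded $\A$-module with $\M(w)\neq0$
  for infinitely many $w$. There are a pair $(p,q)$, equal to $(1,0)$ or
  to $(p,p)$ with $p\geqslant1$, and a constant $C$ such that the
  representations $\Tor_*^{\A(w)}(\M(w),k)$ have the following properties.
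  \begin{enumerate}
  \item[(i)] If $V_\lambda$ occurs in one of them, then at most $C$ boxes
    of $\lambda$ lie outside $\cH(p,q)$.
  \item[(ii)] If $\nu\in\cH(p,q)$ and $w\geqslant|\nu|+C$, then $V_\lambda$
    occurs in width $w$ for some $\lambda\supseteq\nu$.
  \item[(iii)] For $w\geqslant2$, the number of irreducible summands in
    width $w$ is at most $w^C$.
  \end{enumerate}
  Moreover, $(p,q)$ is the type of a quotient of $R_K$ for a finitely
  generated extension field $K$ of $k$.
\end{thm}

\begin{proof}
  Let $\Lambda$ be the set of partitions $\mu$ for which $T_\mu\M$ is not
  acyclic. By Lemma~\ref{basic}(iii), it consists of the partitions that
  are contained in one occurring in $\M$. So $\Lambda$ is infinite and is
  closed under taking subpartitions. Hence it contains $\cH(1,0)$ or
  $\cH(0,1)$. By Proposition~\ref{saturate} it omits some partition, and
  so it contains only finitely many hooks.

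  By the same proposition, each hook in $\Lambda$ is contained in a hook
  in $\Lambda$ that belongs to the type of some quotient $Z$. By
  Example~\ref{tensorpower}, the hooks of this kind form part of the chain
  \[
    \cH(1,0)\subset\cH(1,1)\subset\cH(2,2)\subset\cdots .
  \]
  So one hook $\cH(p,q)\subseteq\Lambda$ contains all the others. Apply
  Proposition~\ref{saturate} to this hook. By maximality, the quotient
  $Z$ that it provides has type $(p,q)$. Lemma~\ref{basic}(iii) now gives
  (ii).

  Neither $\cH(p+1,0)$ nor $\cH(0,q+1)$ is contained in $\Lambda$. So for
  some $e$, the set $\Lambda$ omits the rectangle with $p+1$ rows of
  length $e$ and the rectangle with $q+1$ columns of length $e$. The
  boxes of any $\lambda\in\Lambda$ that lie outside $\cH(p,q)$ then lie in
  the first $e$ rows and the first $e$ columns. This proves (i). Part
  (iii) is Theorem~\ref{length}.
\end{proof}

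\begin{thm}\label{growth}
  Let $\M$ be a finitely generated graded $\A$-module with $\M(w)\neq0$
  for infinitely many $w$. There are an integer $b$, which is $1$ or a
  positive even number, and a constant $C'$ such that
  \[
    w^{-C'}\,b^w\leqslant\beta(\M(w))\leqslant w^{C'}\,b^w
    \qquad\text{for all }w\gg0 .
  \]
  Moreover, $b=\sum_i\dim_K\Tor_i^{R_K}(R_K/J,K)$ for a finitely generated
  extension field $K$ of $k$ and an ideal $J$ of $R_K$.
\end{thm}

\begin{proof}
  Take $(p,q)$ and an integer $C$ as in Theorem~\ref{hook}, and put
  $b=p+q$. Let $W$ be a graded vector space of type $(p,q)$. By
  \eqref{BR}, the decomposition of $W^{\otimes m}$ gives
  \begin{equation}\label{count}
    b^m=\sum_{\nu\in\cH(p,q),\ |\nu|=m}\dim V_\nu\cdot\dim\bS_\nu W ,
  \end{equation}
  and each factor $\dim\bS_\nu W$ is positive.

  Suppose that $\lambda$ occurs in width $w$. Deleting its boxes outside
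  the hook leaves a partition $\nu\in\cH(p,q)$ with $|\nu|\geqslant w-C$.
  The representation $V_\lambda$ occurs in the one induced from $V_\nu$.
  So \eqref{count} gives
  $\dim V_\lambda\leqslant w^C\dim V_\nu\leqslant w^Cb^w$. The upper bound
  now follows from Theorem~\ref{hook}(iii).

  By the Cauchy formula, $\sum_{|\nu|=m}\dim\bS_\nu W$ is at most
  $\dim\Sym^m(W\otimes W)$, which is at most $(m+1)^{b^2}$. Take $m=w-C$.
  By \eqref{count}, some $\nu\in\cH(p,q)$ of size $m$ has
  $\dim V_\nu\geqslant b^m/(m+1)^{b^2}$. By Theorem~\ref{hook}(ii), some
  $\lambda\supseteq\nu$ occurs in width $w$. Then
  $\beta(\M(w))\geqslant\dim V_\lambda\geqslant\dim V_\nu$, which gives
  the lower bound.
\end{proof}

For ideals in a single row of variables, only one hook is possible.

\begin{cor}
  Let $c=1$, and let $\Ib$ be a nonzero graded ideal of $\A$ with
  $\Ib(w)\neq\A(w)$ for all $w$. Then $\beta(\A(w)/\Ib(w))$ equals $2^w$
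  up to polynomial factors. Every partition occurring in the resolutions
  has a bounded number of boxes outside its first row and first column.
\end{cor}

\begin{proof}
  Every ideal of $K[x]$ is principal, so $b\leqslant2$. The codimension of
  $\Ib(w)$ is $w-O(1)$ by \cite[Corollary 3.12]{LNNR1}. By Walker's
  theorem \cite{Wa}, the total Betti number is at least $2$ raised to the
  codimension. Hence $b=2$ and $(p,q)=(1,1)$.
\end{proof}

Two examples show that Theorem~\ref{growth} is sharp.

\begin{example}
  Let $J\subseteq R$ be a proper graded ideal, and let $\Ib$ be the ideal
  of $\A$ generated by $J$ in width one. Then
  $\A(w)/\Ib(w)=(R/J)^{\otimes w}$, so $b=\beta(R/J)$. Take $c=2$. The
  ideal $J=(x_1)$ gives $b=2$, and $J=(x_1,x_2)^{p-1}$ gives $b=2p$ for
  $p\geqslant2$. So every positive even number occurs already for
  monomial ideals in two rows of variables.
\end{example}

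\begin{example}
  Let $c=1$, and let $\Ib$ be generated by $x_1\cdots x_d$ in width $d$.
  The width-wise minimal cellular resolution in \cite[Section 4]{FN} gives
  \[
    \beta(\A(w)/\Ib(w))
    =1+\sum_{i\geqslant1}\binom{d+i-2}{d-1}\binom{w}{d+i-1}
    \sim\frac{(w/2)^{d-1}}{(d-1)!}\,2^w .
  \]
  Thus polynomial factors of arbitrarily large degree are needed.
\end{example}

\begin{rk}
  A general noetherian polynomial $\FI$-algebra may also have finitely
  many variables of width zero. If $\M$ is a finitely generated graded
  module over such an algebra, then its Koszul complex on these variables
  is a finite complex of graded $\A$-modules. We stated
  Lemma~\ref{basic}, Theorem~\ref{length} and Proposition~\ref{saturate}
  for complexes. So Theorems~\ref{hook} and \ref{growth} hold for $\M$,
  with the same proofs.
\end{rk}

\begin{rk}
  The statement of Theorem~\ref{growth} also makes sense for
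  $\OI$-modules, that is, for $\mathrm{Inc}$-invariant chains, and over
  fields of any characteristic. We do not know whether it holds there.
  Lemma~\ref{isolate} and Proposition~\ref{saturate} depend on the
  vanishing of Schur functors outside a hook, and we have no substitute
  for this in either setting.
\end{rk}

\end{document}
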